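\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{cons}{Construction}
\newtheorem{eg}{Example}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\vl}{v_{\mathrm{lin}}}
\newcommand{\Vl}{V_{\mathrm{lin}}}

\begin{document}
\title{The Dispersion of the Coherent MISO Block-Fading Channel\\ and the Cost of Linear Space-Time Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The coherent block-fading channel with $N$ transmit antennas, one receive antenna and coherence time $L$ has many capacity-achieving inputs, and they differ in dispersion. Collins and Polyanskiy expressed the least dispersion through a constant $v^*(N,L)\le NL\min(N,L)$. They showed that the bound is attained when a full-rate orthogonal design exists, and left the other dimensions open.

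In this paper we show that $v^*(N,L)=NL\min(N,L)$ for all $N$ and $L$, and we characterize the optimal inputs. This gives the dispersion in closed form. In the dimensions that were open, every optimal input is non-Gaussian.

We then turn to linear designs, that is, to jointly Gaussian inputs. Their optimum is found for up to four antennas and every $L$. By interleaving the co-ordinates of three independent copies of a design, we prove that for $N\le L$ no linear design attains more than a fraction $3(L^2/N^3)^{1/7}$ of $v^*$. It follows that, for large $N=L$ and Rayleigh fading, linear designs do asymptotically no better than independent Gaussian symbols. Their dispersion then exceeds that of the channel by a factor which tends to $3/2$ at high signal-to-noise ratio.

Finally, the corresponding variance problem is solved for complex channels, where linear designs attain at most a fraction $2/\min(N,L)$ of the optimum.
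\end{abstract}

\section{Introduction}

\IEEEPARstart{T}{he} capacity of a coherent multi-antenna channel with isotropic fading is achieved by independent Gaussian symbols \cite{Tel}. The block length needed to approach capacity is governed by a second parameter, the dispersion \cite{PPV}. For single-antenna coherent fading it was found in \cite{PoV}, and multi-antenna block fading was treated by Collins and Polyanskiy \cite{CoP1,CoP2}.

They found that the multiple-input single-output (MISO) channel is exceptional. Its capacity-achieving inputs have different dispersions, so an optimization remains to be done. They solved it in the dimensions where a full-rate orthogonal design \cite{Ala,TJC} exists, by showing that this design is optimal. By the Hurwitz--Radon theorem such dimensions are rare. Elsewhere they obtained bounds from truncated orthogonal designs, and the optimum was unknown even for two antennas and coherence time three. We use the following terms.

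\begin{defn}[Capacity-Achieving Design]\label{defcad}
A random real $L\times N$ matrix $S$ is a Capacity-Achieving Design (CAD) if $Su$ is a standard Gaussian vector in $\R^L$ for every unit vector $u\in\R^N$. Its \emph{score} is
\[
v(S)=\tfrac12\Var\,\|S\|^2 ,
\]
where $\|\cdot\|$ is the Frobenius norm. The supremum of the score over all $L\times N$ CADs is denoted by $v^*(N,L)$.
\end{defn}

\begin{defn}[Linear CAD]\label{deflin}
A CAD is \emph{linear} if $S=\sum_{k=1}^Kx_kA_k$, with fixed weight matrices $A_k$ and independent standard Gaussian symbols $x_k$. The number $K$ is arbitrary, so these are exactly the jointly Gaussian CADs. Their best score is denoted by $\vl(N,L)$.
\end{defn}

A larger score means a smaller dispersion. Independent symbols have score $NL$. Our results are the following.
\begin{itemize}
\item $v^*(N,L)=NL\min(N,L)$ in all dimensions (Theorem~\ref{main}). This settles the problem of \cite{CoP2}. The proof is short once linearity is given up.
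\item $\vl(N,L)$ is determined whenever $\min(N,L)\le4$, and for infinitely many $L$ without a full-rate design for every larger $N$ (Theorem~\ref{exact}).
\item $\vl(N,N)\le3N^{20/7}$, whereas $v^*(N,N)=N^3$ (Theorem~\ref{gap}). Thus linearity costs a power of $N$. This is the main technical result.
\end{itemize}

Our treatment of linear designs has parallels in the work of Khan and Rajan \cite{KhR} on single-symbol decoding. They express the required property by Hurwitz--Radon relations in which the matrices may be singular, and they obtain new designs by interleaving co-ordinates between copies of an orthogonal design. Linear CADs obey relations of the same kind, and for few antennas their loss in score is exactly a forced loss of rank. For many antennas we use a different kind of interleaving to prove a converse. The antenna and time co-ordinates of three copies of the design are regrouped, so that the Hurwitz--Radon sign occurs an odd number of times and the leading term of a variance cancels.

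Two ingredients come from earlier work. Isotropic matrices with orthonormal columns were used for non-coherent channels by Marzetta and Hochwald \cite{MaH}. Partial transposition, its behavior on several copies, and realignment are tools of entanglement theory \cite{Per,HHH,ChW}.

The paper is organized as follows. Section~\ref{secmodel} gives the channel model and relates dispersion to the score. Section~\ref{secknown} recalls the known results. The optimal designs are characterized and constructed in Section~\ref{secopt}. Linear designs are studied for few antennas in Section~\ref{seclin} and for many antennas in Section~\ref{secint}. Section~\ref{seccomplex} deals with complex channels, and Section~\ref{secdisc} lists what remains open.

\section{Channel Model}\label{secmodel}

As in \cite{CoP2}, the channel is real. In each block the receiver observes
\begin{equation}\label{model}
y=\sqrt{P/N}\,Sh+z ,
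\end{equation}
where $S\in\R^{L\times N}$ is the transmitted matrix, $\E\|S\|^2\le NL$, $P>0$, and $z$ is standard Gaussian in $\R^L$. The fading vector $h\in\R^N$ is drawn independently in each block and is known to the receiver only. Its law is invariant under orthogonal transformations, it is not almost surely zero, and $\E\log^2(1+\|h\|^2)<\infty$. Logarithms are natural. Put
\[
g=\frac PN\|h\|^2,\qquad \theta=\E\,\frac{g}{1+g}>0 .
\]
We write $h=\|h\|u$, with $u$ uniform on the unit sphere and independent of $g$. The capacity is $C=\frac12\E\log(1+g)$ per channel use.

\subsection{Capacity-Achieving Inputs}

An input achieves capacity iff it is a CAD \cite{CoP2}. Indeed, a CAD has $\E\|S\|^2=NL$ and gives $(y,h)$ the same law as independent Gaussian symbols do. Conversely, the capacity-achieving output law is unique. Hence $Su$ has the standard Gaussian characteristic function for almost all $u$, and by continuity for all $u$.

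\begin{lem}\label{ops}
The following operations preserve CADs, and also linear CADs.
\begin{enumerate}
\item Transposition, and multiplication on the right by an orthogonal matrix. The score is unchanged.
\item Deletion of a row or a column.
\item Placing independent CADs one above the other, or side by side. The scores add.
\end{enumerate}
In particular, $v^*$ and $\vl$ are symmetric in $N$ and $L$.
\end{lem}
\begin{IEEEproof}
$S$ is a CAD iff $w^TSu$ is standard Gaussian for all unit vectors $w$ and $u$. Each operation preserves this condition. The statements on the score follow from its definition.
\end{IEEEproof}

\subsection{Dispersion}

For a CAD $S$, the information density of one block is
\[
\imath=\frac L2\log(1+g)+\frac12\Big(\frac{\|y\|^2}{1+g}-\|z\|^2\Big).
\]
Let $V(S)=\frac1L\E\,\Var(\imath\mid S)$. The dispersion $V$ is the infimum of $V(S)$ over all CADs. The infimum over linear CADs is denoted by $\Vl$. The meaning of $V$ is given by the following theorem.

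\begin{thm}[Collins and Polyanskiy \cite{CoP2}]\label{coding}
Let $0<\epsilon<1/2$, and let $t_\epsilon$ be the upper $\epsilon$-quantile of the standard Gaussian law. There are codes over $n$ blocks which meet the power constraint, have error probability at most $\epsilon$, and carry
\[
nLC-t_\epsilon\sqrt{nLV}+o(\sqrt n)
\]
nats. The same expression is an upper bound for codes in which the largest Frobenius norm of a block is $o(n^{1/4})$.
\end{thm}

The next reduction is also from \cite{CoP2}. We derive it in our notation.

\begin{prop}\label{reduce}
Every CAD satisfies
\[
V(S)=\frac L4\Var\log(1+g)+\theta-\frac{\theta^2}{2N^2L}\,v(S).
\]
\end{prop}
\begin{IEEEproof}
With $x=Su$ we have $\imath=\frac L2\log(1+g)+J$, where
\[
J=\frac{g\|x\|^2+2\sqrt g\,x^Tz-g\|z\|^2}{2(1+g)} .
\]
Given $h$, the vectors $x$ and $z$ are independent and standard Gaussian. So $J$ has conditional mean $0$ and conditional variance $Lg/(1+g)$, and
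\[
\Var\,\imath=\frac{L^2}4\Var\log(1+g)+L\theta .
\]
Given $S$, averaging over $u$, $g$ and $z$ yields
\[
\E(\imath\mid S)=LC+\frac\theta2\Big(\frac{\|S\|^2}N-L\Big).
\]
This has variance $\theta^2v(S)/(2N^2)$. Subtract it from $\Var\,\imath$ and divide by $L$.
\end{IEEEproof}

\section{Full-Rate Orthogonal Designs}\label{secknown}

A full-rate $L\times N$ orthogonal design is a matrix $[B_1x,\dots,B_Nx]$, $x\in\R^L$, where the $B_a$ are orthogonal $L\times L$ matrices with $B_a^TB_b+B_b^TB_a=0$ for $a\ne b$. The matrix $\sum_au_aB_a$ is then orthogonal for every unit vector $u$. So a standard Gaussian $x$ gives a linear CAD.

If $L$ is an odd multiple of $2^{4c+d}$, $0\le d\le3$, let $\rho(L)=8c+2^d$.

\begin{thm}[Hurwitz and Radon; see \cite{TJC}]\label{HR}
A full-rate $L\times N$ orthogonal design exists iff $N\le\rho(L)$.
\end{thm}

Equivalently, $L$ must be a multiple of $\ell_N$, the least power of two with $\rho(\ell_N)\ge N$. We have $\ell_2=2$, $\ell_3=\ell_4=4$ and $\ell_5=\dots=\ell_8=8$. The number $\ell_N$ grows exponentially with $N$.

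\begin{thm}[Collins and Polyanskiy \cite{CoP2}]\label{CP}
We have $v^*(N,L)\le NL\min(N,L)$. A linear CAD attains this bound iff $N\le\rho(L)$ or $L\le\rho(N)$.
\end{thm}

For the other dimensions, the lower bounds in \cite{CoP2} come from linear designs. For example, they leave $39\le v^*(3,5)\le45$.

We also need two results from topology.

\begin{thm}[Adams \cite{Ada}]\label{adams}
The unit sphere of $\R^L$ carries at most $\rho(L)-1$ continuous tangent vector fields that are linearly independent at every point.
\end{thm}

\begin{thm}[Dyson \cite{Dys}]\label{dyson}
Every continuous real function on the unit sphere of $\R^3$ takes a common value at the four ends of some two orthogonal diameters.
\end{thm}

\section{Dispersion-Optimal Designs}\label{secopt}

In this section we first characterize the CADs that attain the bound of Theorem~\ref{CP}. We then show that they exist in all dimensions.

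\subsection{Characterization}

\begin{prop}\label{char}
Every $L\times N$ CAD satisfies
\begin{equation}\label{defect}
v(S)=N^2L-\frac N{N+2}\,\E\Big\|S^TS-\frac{\|S\|^2}NI_N\Big\|^2 .
\end{equation}
Hence $v(S)=N^2L$ iff $S^TS$ is almost surely a scalar matrix.
\end{prop}
\begin{IEEEproof}
Let $u$ be uniform on the unit sphere and independent of $S$. Then $\|Su\|^2$ is chi-squared with $L$ degrees of freedom, so its variance is $2L$. Put $G=S^TS-(\|S\|^2/N)I_N$, so that
\[
\|Su\|^2=\|S\|^2/N+u^TGu .
\]
The fourth moments of $u$ are
\[
\E\,u_au_bu_cu_d=\frac{\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}}{N(N+2)} .
\]
Since $G$ is symmetric with trace zero, the variable $u^TGu$ has, given $S$, mean $0$ and variance $2\|G\|^2/(N(N+2))$. Therefore
\[
2L=\frac{2v(S)}{N^2}+\frac{2\,\E\|G\|^2}{N(N+2)},
\]
which is (\ref{defect}).
\end{IEEEproof}

Thus the columns must be orthogonal and of equal length. Nothing requires them to be linear functions of the same symbols, and it is this extra requirement that Theorem~\ref{HR} restricts.

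\subsection{Existence}

\begin{cons}\label{haar}
Let $N\le L$. Let $O$ be a Haar-distributed orthogonal $L\times L$ matrix. Let $\xi$ be independent of $O$ and distributed as the length of a standard Gaussian vector in $\R^L$. Put
\[
S=\xi\,O\begin{bmatrix}I_N\\0\end{bmatrix}.
\]
For $N>L$, take the transpose of the design obtained with $N$ and $L$ exchanged.
\end{cons}

\begin{thm}\label{main}
For all positive integers $N$ and $L$,
\[
v^*(N,L)=NL\min(N,L),
\]
and the dispersion of the channel (\ref{model}) is
\begin{equation}\label{V}
V=\frac L4\Var\log(1+g)+\theta-\frac{\min(N,L)}{2N}\,\theta^2 .
\end{equation}
A CAD is optimal iff the smaller of $S^TS$ and $SS^T$ is almost surely a scalar matrix.
\end{thm}
\begin{IEEEproof}
By Lemma~\ref{ops} we may assume $N\le L$ when computing $v^*$. Let $S$ be given by Construction~\ref{haar} and fix a unit vector $u$. The vector $Su$ has length $\xi$, and its direction is uniform and independent of $\xi$. So it is standard Gaussian, and $S$ is a CAD. Also $S^TS=\xi^2I_N$. Proposition~\ref{char} now gives $v^*=N^2L$ and the characterization. Proposition~\ref{reduce} gives (\ref{V}).
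\end{IEEEproof}

\begin{eg}
Let $N=2$ and $L=3$. The first antenna sends a standard Gaussian vector $x\in\R^3$. The second sends a vector drawn uniformly from the circle of radius $\|x\|$ in the plane orthogonal to $x$. The score is $12$. The best linear design has score $10$.
\end{eg}

The additional angle in this example cannot be chosen as a continuous function of $x$. More generally, we have the following.

\begin{cor}
Let $N\le L$. There is an optimal CAD which is a continuous function of its first column iff $N\le\rho(L)$.
\end{cor}
\begin{IEEEproof}
If $N\le\rho(L)$, use an orthogonal design. Conversely, let $S=F(x)$ be optimal, where $x$ is the first column and $F$ is continuous. Almost surely, $F(x)$ has first column $x$ and $F(x)^TF(x)=\|x\|^2I_N$. The law of $x$ has full support, so both statements hold for all $x$. On the unit sphere the other columns are $N-1$ orthonormal tangent fields, and Theorem~\ref{adams} applies.
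\end{IEEEproof}

\begin{rem}
For fixed $N$, only a bounded number of time slots need be non-linear. Write $L=q\ell_N+L_0$ with $N\le L_0<N+\ell_N$. Stack $q$ independent orthogonal designs above one $L_0\times N$ design from Construction~\ref{haar}. By Lemma~\ref{ops} the result is optimal.
\end{rem}

\section{Linear Designs}\label{seclin}

In this section we describe linear CADs through their weight matrices, and we find the best ones for up to four antennas.

\subsection{Characterization}

Let $S=\sum_kx_kA_k$. Let $B_a$ be the $L\times K$ matrix whose $k$-th column is the $a$-th column of $A_k$. The $a$-th column of $S$ is $B_ax$, and the covariance of columns $a$ and $b$ is
\[
M_{ab}=B_aB_b^T .
\]
Define the \emph{loss} of $S$ as $\delta(S)=N^2L-v(S)$.

\begin{prop}\label{linchar}
$S$ is a CAD iff
\begin{equation}\label{HRrel}
B_aB_a^T=I_L,\qquad B_aB_b^T+B_bB_a^T=0\quad(a\ne b).
\end{equation}
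In that case
\begin{equation}\label{loss}
\delta(S)=\sum_{a\ne b}\big(L-\|M_{ab}\|^2\big)\ \ge\ \sum_{a\ne b}\big(L-\mathrm{rank}\,M_{ab}\big),
\end{equation}
where the sums are over ordered pairs.
\end{prop}
\begin{IEEEproof}
The covariance of $Su$ is $\sum_{a,b}u_au_bM_{ab}$. It equals $\|u\|^2I_L$ for all $u$ iff (\ref{HRrel}) holds. The squared length of a centered Gaussian vector has variance twice the squared Frobenius norm of its covariance. Hence $v(S)=\sum_{a,b}\|M_{ab}\|^2$, which gives the equality in (\ref{loss}). Each $B_a$ has operator norm $1$, so the singular values of $M_{ab}$ are at most $1$. This gives the inequality.
\end{IEEEproof}

The covariance conditions (\ref{HRrel}) appear in \cite{CoP2}. They say that $M_{ab}$ is skew-symmetric for $a\ne b$. Like the weight matrices in \cite{KhR}, these matrices are allowed to be singular, and we now bound the rank that they must lose.

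\subsection{Exact Values}

\begin{thm}\label{exact}
Let $N\ge2$.
\begin{enumerate}
\item If $L$ is odd, then $\vl(N,L)\le N^2L-N(N-1)$. Equality holds when $L\equiv\pm1\pmod{\ell_N}$.
\item If $L\equiv2\pmod4$, then $\vl(3,L)=9L-8$ and $\vl(4,L)=16L-16$.
\end{enumerate}
Together with $\vl(N,L)=N^2L$ for $\ell_N\mid L$, this determines $\vl$ whenever $\min(N,L)\le4$.
\end{thm}
\begin{IEEEproof}
Losses add under vertical stacking, and an orthogonal design has loss $0$. So it suffices to give the constructions for the least positive $L$ in each class modulo $\ell_N$.

\emph{Part 1.} A skew-symmetric matrix of odd order is singular. So (\ref{loss}) gives $\delta(S)\ge N(N-1)$. For $L=1$, independent symbols attain this value. For $L=\ell_N-1$, delete a row from an $\ell_N\times N$ orthogonal design. Before the deletion, each $M_{ab}$ with $a\ne b$ is orthogonal and has zero diagonal. Removing one row and the corresponding column lowers $\|M_{ab}\|^2$ to $\ell_N-2=L-1$. The loss is therefore $N(N-1)$.

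\emph{Part 2.} Let $N=3$, and for $w\in\R^3$ put
\[
\Omega(w)=w_1M_{23}+w_2M_{31}+w_3M_{12}.
\]
For orthogonal unit vectors $u,u'$, the covariance of $Su$ and $Su'$ is $\Omega(u\times u')$. The Pfaffian of $\Omega(w)$ is homogeneous of odd degree $L/2$, so it is an odd function of $w$. The common value in Theorem~\ref{dyson} must then be zero. Hence $\Omega$ is singular at two orthogonal unit vectors.

Complete these two vectors to a positively oriented orthonormal basis, and multiply $S$ on the right by the corresponding rotation. The score does not change. Now $M_{23}$ and $M_{31}$ are singular. They are skew-symmetric of even order, so each has rank at most $L-2$. By (\ref{loss}), $\delta(S)\ge8$.

For $N=4$, apply this bound to the four triples of columns. Each pair lies in two triples, so $2\delta(S)\ge32$.

It remains to attain these values for $L=2$. For $N=3$, place a $2\times2$ orthogonal design beside an independent Gaussian column. The score is $8+2=10$. For $N=4$, place two independent $2\times2$ orthogonal designs side by side. The score is $16$.
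\end{IEEEproof}

Table~\ref{tab} compares the two optima in small dimensions.

\begin{table}[h]
\caption{Optimal scores in some dimensions without a full-rate orthogonal design}\label{tab}
\centering
\begin{tabular}{|c|ccc|cccc|ccc|c|c|c|}\hline
$N$&2&2&2&3&3&3&3&4&4&4&5&6&7\\
$L$&3&5&7&3&5&6&7&5&6&7&7&7&7\\\hline
$v^*$&12&20&28&27&45&54&63&80&96&112&175&252&343\\
$\vl$&10&18&26&21&39&46&57&68&80&100&155&222&301\\\hline
\end{tabular}
\end{table}

\section{Co-ordinate Interleaving and Large Linear Designs}\label{secint}

The losses in Table~\ref{tab} are modest. The result of this section is that, when $N$ and $L$ are large and comparable, a linear design loses almost the whole score.

\begin{thm}\label{gap}
For $N\le L$,
\[
\vl(N,L)\le3NL\,(N^2L)^{2/7}=3\Big(\frac{L^2}{N^3}\Big)^{1/7}v^*(N,L).
\]
\end{thm}

We form two random matrices $\Phi$ and $\Psi$ from three copies of a design. A high score forces their correlation to be large in absolute value. The relations (\ref{HRrel}) force the variance of $\Phi$ to be small. The Cauchy--Schwarz inequality then limits the score.

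\subsection{The Covariance Matrix}

Fix a linear CAD. Letters $a,b,c$ index antennas and letters $i,j$ index time slots. Let $s_{ai}$ be the entry sent from antenna $a$ at time $i$. Define symmetric matrices of order $NL$ by
\[
M[ai,bj]=\E\,s_{ai}s_{bj},\qquad Q=M-I .
\]
For a symmetric matrix $F$ with these indices, define its partial transpose $F^\Gamma$ and its $N^2\times L^2$ realignment $F^R$ by
\[
F^\Gamma[ai,bj]=F[aj,bi]=F[bi,aj],\qquad F^R[ab,ij]=F[ai,bj].
\]
The matrix $F^\Gamma$ is symmetric. Both operations preserve the Frobenius norm, and $\tr(F^\Gamma G)=\tr(FG^\Gamma)$ for symmetric $F$ and $G$.

By (\ref{HRrel}), $Q[ai,bj]$ changes sign when $a,b$ are exchanged, and also when $i,j$ are exchanged. Thus
\begin{equation}\label{sign}
Q^\Gamma=-Q,\qquad \tr\,Q=0,\qquad v(S)=NL+\tr\,Q^2 ,
\end{equation}
and
\begin{equation}\label{marg}
\sum_iM[ai,bi]=L\delta_{ab},\qquad \sum_aM[ai,aj]=N\delta_{ij}.
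\end{equation}

\begin{lem}\label{norms}
The eigenvalues of $Q$ lie in $[-1,N-1]$. The operator norm of $Q^R$ is at most $\sqrt{NL}$.
\end{lem}
\begin{IEEEproof}
For $w=(w_1,\dots,w_N)$ with $w_a\in\R^L$, we have
\[
0\le w^TMw=\Big\|\sum_aB_a^Tw_a\Big\|^2\le N\|w\|^2 .
\]
This is the first claim. For the second we must bound $\sum Q[ai,bj]D_{ab}F_{ij}$, where $D$ is $N\times N$ and $F$ is $L\times L$. Only the skew-symmetric parts of $D$ and $F$ contribute, so assume that both are skew-symmetric. Then $D\otimes F$ is symmetric with trace zero, and the sum equals $\tr(M(D\otimes F))$. This is the Frobenius inner product of $(D^T\otimes I)M^{1/2}$ and $(I\otimes F)M^{1/2}$. By (\ref{marg}) their squared norms are $L\|D\|^2$ and $N\|F\|^2$.
\end{IEEEproof}

\subsection{Interleaving Three Copies}

Let $s^{(1)},s^{(2)},s^{(3)}$ be independent copies of the design. A product of one entry from each copy has co-ordinates $(a_1,i_1)$, $(a_2,i_2)$, $(a_3,i_3)$. We interleave them into the two groups
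\[
(a_3,i_1,i_2)\qquad\text{and}\qquad(a_1,a_2,i_3),
\]
so that each copy has one co-ordinate in each group. Each group is weighted by its own factor $Q$.

\begin{cons}
Define random $N\times L$ matrices $\Phi$ and $\Psi$ by
\begin{align*}
\Phi_{cj}&=\sum_{a_1,a_2,a_3,\,i_1,i_2,i_3}Q[a_3i_1,ci_2]\;Q[a_2i_3,a_1j]\;s^{(1)}_{a_1i_1}s^{(2)}_{a_2i_2}s^{(3)}_{a_3i_3},\\
\Psi_{cj}&=\sum_{a,i}s^{(1)}_{aj}\,s^{(2)}_{ci}\,s^{(3)}_{ai}.
\end{align*}
\end{cons}

Below, a sum without a stated range is over all indices that occur in it. By independence and (\ref{marg}),
\begin{equation}\label{psi}
\E\|\Psi\|^2=\sum M[aj,a'j]\,M[ci,ci']\,M[ai,a'i']=LN\,\tr\,M=(NL)^2 .
\end{equation}

\begin{lem}[Correlation]\label{corr}
We have
\[
-\E\sum_{c,j}\Phi_{cj}\Psi_{cj}\ \ge\ \frac{(\tr\,Q^3-2\,\tr\,Q^2)^2}{NL}-2\,\|Q-Q^2\|^2 .
\]
\end{lem}
\begin{IEEEproof}
Put $W=M^\Gamma=I-Q=2I-M$ and $U=QW=Q-Q^2$. Both are symmetric. By independence,
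\[
\E\sum_{c,j}\Phi_{cj}\Psi_{cj}=\sum Q[a_3i_1,ci_2]\,Q[a_2i_3,a_1j]\,M[a_1i_1,aj]\,M[a_2i_2,ci]\,M[a_3i_3,ai].
\]
Substitute
\[
M[a_1i_1,aj]=W[a_1j,ai_1],\qquad M[a_2i_2,ci]=W[ci_2,a_2i],\qquad M[a_3i_3,ai]=W[ai_3,a_3i].
\]
Summing over $(c,i_2)$ and over $(a_1,j)$ leaves
\begin{align*}
\sum U[a_3i_1,a_2i]\,U[a_2i_3,ai_1]\,W[ai_3,a_3i]
&=\sum U^\Gamma[a_3i,a_2i_1]\,U^\Gamma[a_2i_1,ai_3]\,W[ai_3,a_3i]\\
&=\tr(U^\Gamma U^\Gamma W)\\
&=2\|U\|^2-\tr(U^\Gamma MU^\Gamma).
\end{align*}
The Cauchy--Schwarz inequality for $M^{1/2}$ and $M^{1/2}U^\Gamma$ gives
\[
\tr(U^\Gamma MU^\Gamma)\ge\frac{(\tr(U^\Gamma M))^2}{\tr\,M}.
\]
Finally, $\tr\,M=NL$ and $\tr(U^\Gamma M)=\tr(UW)=\tr\,Q^3-2\,\tr\,Q^2$.
\end{IEEEproof}

\begin{lem}[Variance]\label{vari}
We have
\[
\E\|\Phi\|^2\le N^3L\,\tr\,Q^2+2NL\,\tr\,Q^4 .
\]
\end{lem}
\begin{IEEEproof}
The proof has three steps.

\emph{Step 1: cancellation.} Attach to the two groups the symmetric matrices
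\begin{align*}
X[a_3i_1i_2,a_3'i_1'i_2']&=\sum_cQ[a_3i_1,ci_2]\,Q[a_3'i_1',ci_2'],\\
Y[a_1a_2i_3,a_1'a_2'i_3']&=\sum_jQ[a_2i_3,a_1j]\,Q[a_2'i_3',a_1'j].
\end{align*}
For symmetric $F_1,F_2,F_3$ define the trilinear form
\[
Z(F_1,F_2,F_3)=\sum X[a_3i_1i_2,a_3'i_1'i_2']\;Y[a_1a_2i_3,a_1'a_2'i_3']\prod_{k=1}^3F_k[a_ki_k,a_k'i_k'].
\]
Then $\E\|\Phi\|^2=Z(M,M,M)$.

Exchange the summation indices $(a_3,i_1,i_2)$ with $(a_3',i_1',i_2')$. The factor $X$ is unchanged, because $X$ is symmetric. The factor $Y$ does not involve these indices. Each copy has exactly one co-ordinate in the first group, so each $F_k$ becomes $F_k^\Gamma$. Hence
\[
Z(F_1,F_2,F_3)=Z(F_1^\Gamma,F_2^\Gamma,F_3^\Gamma).
\]
Now expand $M=I+Q$. Since $I^\Gamma=I$ and $Q^\Gamma=-Q$, every term with an odd number of arguments equal to $Q$ vanishes. In particular $Z(Q,Q,Q)=0$. We obtain
\begin{equation}\label{expand}
Z(M,M,M)=Z(M,M,I)+Z(Q,I,Q)+Z(I,Q,Q).
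\end{equation}

\emph{Step 2: the first term.} Here $a_3=a_3'$ and $i_3=i_3'$. Summing $X$ over $a_3$ gives the matrix $X_0=(Q^R)^TQ^R$, indexed by $(i_1,i_2)$. Summing $Y$ over $i_3$ gives the matrix $Y_0=Q^R(Q^R)^T$, indexed by $(a_2,a_1)$. Both are positive semi-definite, and $Y_0\preceq NL\cdot I$ by Lemma~\ref{norms}. The matrix $M\otimes M$ is also positive semi-definite. With the tensor factors put in a common order,
\begin{align*}
Z(M,M,I)&=\tr\big((M\otimes M)(X_0\otimes Y_0)\big)\\
&\le NL\,\tr\big((M\otimes M)(X_0\otimes I)\big)=NL\cdot N^2\,\tr\,X_0 .
\end{align*}
The last equality uses (\ref{marg}) for the sums over $a_1$ and $a_2$. Since $\tr\,X_0=\tr\,Q^2$, the first term is at most $N^3L\,\tr\,Q^2$.

\emph{Step 3: the other two terms.} In $Z(Q,I,Q)$ we have $a_2=a_2'$ and $i_2=i_2'$. Summing $X$ over $i_2$ gives $Q^2[a_3i_1,a_3'i_1']$. Since $Q[a_2i_3,a_1j]=-Q[a_1i_3,a_2j]$, summing $Y$ over $a_2$ gives $Q^2[a_1i_3,a_1'i_3']$. Put $H=(Q^2)^R(Q^R)^T$, a matrix of order $N^2$. Summing over $(i_1,i_1')$ and $(i_3,i_3')$ gives
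\[
Z(Q,I,Q)=\sum H[a_3a_3',a_1a_1']\,H[a_1a_1',a_3a_3']=\tr\,H^2 .
\]
By Lemma~\ref{norms},
\[
\tr\,H^2\le\|H\|^2\le NL\,\|(Q^2)^R\|^2=NL\,\tr\,Q^4 .
\]
In $Z(I,Q,Q)$ we have $a_1=a_1'$ and $i_1=i_1'$. Since $Q[a_3i_1,ci_2]=-Q[a_3i_2,ci_1]$, summing $X$ over $i_1$ gives $Q^2[a_3i_2,a_3'i_2']$. Summing $Y$ over $a_1$ gives $Q^2[a_2i_3,a_2'i_3']$. So this term also equals $\tr\,H^2$. Substitution in (\ref{expand}) completes the proof.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{gap}}

Let $q$ be an eigenvalue of $Q$ chosen uniformly, with multiplicity, and put $m_k=\E\,q^k$. By (\ref{sign}) and Lemma~\ref{norms},
\[
-1\le q\le N-1,\qquad m_1=0,\qquad v(S)=NL(1+m_2).
\]
Define $\lambda\ge0$ by
\[
\lambda^2=\E\,(1+q)q^2=m_2+m_3 .
\]
The weight $1+q$ is non-negative and has mean $1$. Hence
\begin{equation}\label{lam}
m_2=\E\,(1+q)q\le\lambda\le N .
\end{equation}

Suppose first that $\lambda<6$. Then $1+m_2<7$. Also $1+m_2\le N$, by Proposition~\ref{char}. Therefore
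\[
1+m_2\le7^{1/7}N^{6/7}\le3(N^2L)^{2/7},
\]
as required.

Now let $\lambda\ge6$, so that $N\ge6$. Combine Lemma~\ref{corr}, Lemma~\ref{vari} and (\ref{psi}) by the Cauchy--Schwarz inequality, and divide by $NL$. This gives
\begin{equation}\label{key}
(m_3-2m_2)^2\le2(m_2-2m_3+m_4)+NL\sqrt{N^2m_2+2m_4}.
\end{equation}
By (\ref{lam}),
\[
m_3-2m_2=\lambda^2-3m_2\ge\lambda^2-3\lambda\ge\lambda^2/2 .
\]
In particular $m_3\ge0$. Next,
\[
m_4\le m_3+m_4=\E\,(1+q)q^3\le(N-1)\lambda^2 .
\]
It follows that $m_2-2m_3+m_4\le N\lambda^2$. Using $\lambda\le N$, it also follows that $N^2m_2+2m_4\le3N^2\lambda$. So (\ref{key}) gives
\[
\lambda^4/4\le2N\lambda^2+\sqrt3\,N^2L\sqrt\lambda .
\]
Since $\lambda\le N\le L$ and $N\ge6$, we have $2N\lambda^2\le2N^{5/2}\sqrt\lambda\le N^2L\sqrt\lambda$. Thus
\[
\lambda^{7/2}\le4(1+\sqrt3)\,N^2L<2^{7/2}N^2L ,
\]
and $1+m_2\le1+\lambda\le3(N^2L)^{2/7}$. \hfill$\blacksquare$

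\begin{rem}
The relations (\ref{HRrel}) say that $(u,w)\mapsto\sum_au_aB_a^Tw$ multiplies lengths. So they define a sums-of-squares formula, and $\mathrm{rank}\,M$ squares suffice for it. For $N=L$, a superlinear lower bound on the number of squares was proved over the integers in \cite{HWY}. Recent lower bounds for the sum-of-squares problem, due to Liu and to Sra, are reported in \cite{NC}. A lower bound on the rank of $M$ does not bound $\tr\,M^2$ from above, so such results do not give Theorem~\ref{gap}. The implication runs the other way, through $\mathrm{rank}\,M\ge(\tr\,M)^2/\tr\,M^2$. We claim no novelty for the resulting rank bound.
\end{rem}

\subsection{Linear vs.\ Optimal Designs}

\begin{cor}\label{rayleigh}
Let $h$ have independent standard Gaussian entries, fix $P$, and put $\theta_0=P/(1+P)$. If $N\to\infty$ and $L/N\to\kappa\in(0,\infty)$, then
\[
V\to\theta_0+\tfrac12\max(\kappa-1,0)\,\theta_0^2,\qquad \Vl\to\theta_0+\tfrac12\kappa\,\theta_0^2 .
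\]
The second limit is also the limit of $V(S)$ for independent Gaussian symbols.
\end{cor}
\begin{IEEEproof}
The variable $\sqrt N(g-P)$ tends in law to a centered Gaussian with variance $2P^2$, and its fourth moments are bounded. The function $\log(1+g)$ is smooth and Lipschitz for $g\ge0$. Hence $N\,\Var\log(1+g)\to2\theta_0^2$. Also $\theta\to\theta_0$. The first limit now follows from (\ref{V}).

By Theorem~\ref{gap} and the symmetry of $\vl$, we have $\vl/(N^2L)\to0$. The score $NL$ of independent symbols is also $o(N^2L)$. Proposition~\ref{reduce} gives the remaining claims.
\end{IEEEproof}

For $\kappa=1$ the limiting ratio $\Vl/V$ is $1+\theta_0/2$, which tends to $3/2$ as $P\to\infty$. In the normal approximation of Theorem~\ref{coding}, the block length needed for a given gap to capacity is proportional to the dispersion. So in this regime the approximation assigns up to $50\%$ more delay to jointly Gaussian inputs.

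Choosing at random among several linear designs does not help. All CADs have $\E\|S\|^2=NL$, so the score of a mixture is the average of the scores.

\section{Complex Channels}\label{seccomplex}

Now let $S$, $h$ and $z$ in (\ref{model}) be complex. The law of $h$ is unitarily invariant, and $z$ is standard circular Gaussian. A complex CAD is a random matrix $S$ such that $Su$ is standard circular Gaussian for every unit vector $u\in\mathbb{C}^N$. It is linear if the real and imaginary parts of its entries are jointly Gaussian. Its score is $v(S)=\Var\,\|S\|^2$, so that independent symbols again score $NL$.

The information density is $\imath=L\log(1+g)+\|y\|^2/(1+g)-\|z\|^2$, and $V(S)$ is defined as before. Lemma~\ref{ops} holds with the same proof.

\begin{thm}
For complex CADs the best score is $NL\min(N,L)$, and
\[
\min_SV(S)=L\,\Var\log(1+g)+2\theta-\frac{\min(N,L)}N\,\theta^2 .
\]
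Every linear complex CAD has score at most $2NL$. This value is attained when $N$ and $L$ are even.
\end{thm}
\begin{IEEEproof}
Given $h$, the density $\imath$ has mean $L\log(1+g)$ and variance $2Lg/(1+g)$. Given $S$, its mean is a constant plus $\theta\|S\|^2/N$. As in Proposition~\ref{reduce},
\[
V(S)=L\,\Var\log(1+g)+2\theta-\frac{\theta^2}{N^2L}\,v(S).
\]
To find the best score, assume $N\le L$. The squared length of each column has variance $L$, so $v(S)\le N^2L$. Equality holds for Construction~\ref{haar}, with $O$ Haar unitary and $\xi$ the length of a standard circular Gaussian vector in $\mathbb{C}^L$.

Let $S$ be linear, and let $s$ be the vector of its entries. We have $\E|w^HSu|^2=\|w\|^2\|u\|^2$ for all complex $w$ and $u$. Polarization in $w$ and then in $u$ gives $\E\,ss^H=I$. By the Cauchy--Schwarz inequality, $\E\,ss^T$ has operator norm at most $1$. The Gaussian fourth-moment formula gives
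\[
v(S)=\|\E\,ss^H\|^2+\|\E\,ss^T\|^2\le2NL .
\]
The Alamouti design \cite{Ala} is a $2\times2$ complex CAD with score $8$. For even $N$ and $L$, an array of independent Alamouti blocks therefore has score $2NL$.
\end{IEEEproof}

\section{Discussions}\label{secdisc}

We have found the dispersion of the coherent MISO block-fading channel for every number of antennas and every coherence time. For $N\le L$, the optimal inputs are exactly the capacity-achieving inputs whose columns are orthogonal and of equal length. They always exist, but they can be linear only in the Hurwitz--Radon dimensions. For up to four antennas we have found the exact cost of linearity. For large and comparable $N$ and $L$, linear designs retain a vanishing share of the possible reduction in dispersion.

The following questions are not settled here.
\begin{itemize}
\item The order of growth of $\vl(N,N)$ is unknown. We do not claim that the exponent $20/7$ is sharp.
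\item Theorem~\ref{gap} gives nothing once $L$ reaches the order of $N^{3/2}$. Does a linear design with a fixed positive fraction of the optimal score require $L$ to be exponential in $N$?
\item For $N\le L\le8$, the value of $\vl$ remains undetermined at $(N,L)=(5,5)$, $(5,6)$ and $(6,6)$.
\item The converse in Theorem~\ref{coding} carries the peak constraint of \cite{CoP2}. We have evaluated the constant in that theorem and have not weakened its hypotheses.
\end{itemize}

\end{document}
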